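# A short energy proof of well-posedness for heat and wave equations with moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mugnolo and Nicaise proved that the heat and wave equations on an interval are well posed under a family of conditions on the first two moments. Their proof rests on Crouzeix's theorem on operators with numerical range in a parabola. We give an elementary proof of the full theorem. After one explicit cross term is added to the energy, the Lumer–Phillips theorem applies directly. The argument covers a larger class of non-local conditions, including some for which the numerical range estimate fails.

## 1. The theorem

### Setting

The spaces $L^2$ and $H^k$ consist of complex functions on $(0,1)$. We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$ or $\mathbb C^2$, linear in the first variable. Put
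$$\mu_0(f)=\int_0^1 f,\qquad \mu_1(f)=\int_0^1(1-x)f(x)\,dx,\qquad \Gamma f=(\mu_0(f),\mu_1(f)).$$
The map $\Gamma:L^2\to\mathbb C^2$ is onto, since $1$ and $1-x$ are linearly independent.

Let $X=H^{-1}(\mathbb T)$ be the dual of $\{\varphi\in H^1:\varphi(0)=\varphi(1)\}$. The map $\varphi\mapsto(\varphi(1),\varphi')$ is an isomorphism from the latter space onto $\mathbb C\times\{w\in L^2:\int w=0\}$. So every $g\in X$ has a unique representation
$$g(\varphi)=\mu_0(g)\varphi(1)-\int_0^1(Pg)\,\varphi',$$
with $\mu_0(g)\in\mathbb C$ and $Pg\in L^2$ of mean zero. The inner product
$$\langle g,h\rangle_X=\langle Pg,Ph\rangle+\mu_0(g)\overline{\mu_0(h)}$$
gives a norm equivalent to the dual norm.

For $f\in L^2$, integration by parts shows that the two meanings of $\mu_0(f)$ agree and that $Pf(x)=\int_0^xf-\mu_1(f)$. Hence
$$(Pf)'=f,\qquad \Gamma f=\big(Pf(1)-Pf(0),\,-Pf(0)\big),\qquad \|f\|_X^2\le2\|f\|^2. \tag{1}$$

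Fix a subspace $Y\subset\mathbb C^2$ and a bounded linear map $B:L^2\to\mathbb C^2$. We say that $u$ satisfies the *moment conditions* if
$$u\in H^2,\qquad \Gamma u\in Y,\qquad Bu+\big(\mu_0(u'')+u(1),\;u(0)-u(1)\big)\in Y^\perp. \tag{C}$$
The conditions of Mugnolo and Nicaise [MN1] are the case $B=K\Gamma$, with $K$ an arbitrary complex $2\times2$ matrix. As in [MN1], set
$$V=\{u\in L^2:\Gamma u\in Y\},\qquad H=\begin{cases}\{g\in X:\mu_0(g)=0\}&\text{if }Y\subset\{0\}\times\mathbb C,\\ X&\text{otherwise.}\end{cases}$$
These are closed subspaces of $L^2$ and $X$ respectively, with the induced norms, and $V\subset H$.

Define $A$ as follows. For $u\in V$ and $g\in H$, we have $u\in D(A)$ and $Au=g$ if
$$a(u,h):=\langle u,h\rangle+\langle Bu,\Gamma h\rangle=\langle g,h\rangle_X\qquad\text{for all }h\in V. \tag{2}$$
Lemma 2 below shows that $g$ is unique and describes $D(A)$ explicitly. It also shows that
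$$D:=\{u\in D(A):Au\in V\}=\{u: u\text{ satisfies (C) and }\Gamma u''\in Y\}.$$

### Statement

**Theorem 1.** *Let $Y$ and $B$ be arbitrary, and put $\omega=2+6\|B\|^2$.*

**(a) Generation.** *The operator $-A$ generates a cosine function on $H$ with phase space $V\times H$, and an analytic semigroup $T(t)$ of angle $\pi/2$. These restrict to a cosine function and an analytic semigroup of angle $\pi/2$ on $V$, generated by $u\mapsto u''$ with domain $D$.*

**(b) Heat equation.** *For each $u_0\in H$ there is exactly one $u\in C([0,\infty);X)\cap C^1((0,\infty);X)$ with $u(0)=u_0$ that satisfies (C) and $u_t=u_{xx}$ for $t>0$. It is $u(t)=T(t)u_0$. It is smooth on $(0,\infty)\times[0,1]$, and all its even $x$-derivatives satisfy (C).*

*If $\operatorname{Re}\langle Bf,\Gamma f\rangle\ge0$ for all $f\in V$, in particular if $B=K\Gamma$ with $K$ positive semidefinite, then*
$$\|u(t)\|_X\le e^{-t/2}\|u_0\|_X .$$

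**(c) Wave equation.** *For each $u_0\in D$ and $u_1\in D(A)$ there is exactly one $u\in C^2([0,\infty);L^2)$ with $u(0)=u_0$, $u_t(0)=u_1$ that satisfies (C) and $u_{tt}=u_{xx}$ for $t\ge0$. It is governed by the cosine function in (a). The pair $(u,u_t)$ is continuous in $H^2\times H^1$, and for a constant $C=C(Y,B)$,*
$$\|u(t)\|_{H^2}+\|u_t(t)\|_{H^1}\le Ce^{\omega t}\big(\|u_0\|_{H^2}+\|u_1\|_{H^1}\big).$$

For $B=K\Gamma$, this contains the main theorem of [MN1] (Theorem 3.8), for every $Y$ and $K$ and with the same spaces of initial data. Part (a) contains the generation statements of its Corollary 3.5 and Theorem 3.6. The latter assumes that $K$ is Hermitian.

### Earlier work

The proof in [MN1] first shows that $\mu_1$ is unbounded on $X$, and deduces that $V$ is dense in $H$. It then proves an interpolation inequality for $\mu_1$. This yields ellipticity of $a$ and the estimate
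$$|\operatorname{Im}a(u,u)|\le C\|u\|\,\|u\|_X. \tag{3}$$
Thus the numerical range of $A$ lies in a parabola. Generation follows from Crouzeix's theorem [Cr], which rests on a bounded holomorphic functional calculus on that parabola.

Simpler arguments are known for parts of the theorem. For Hermitian $K$ the spectral theorem can replace [Cr], and the sequel [MN2] uses symmetric forms to treat higher moments. Ellipticity alone gives an analytic semigroup, but not a cosine function. Bobrowski and Mugnolo [BM] treat conservation of both moments in $C[0,1]$ by the method of images. Engel and Kramar Fijavž [EK] prove generation theorems for general boundary conditions in the different setting of $L^p$ spaces.

I know of no other proof of the full theorem. The recent short proof of Crouzeix's conjecture by Lorist and Schwenninger [LS] gives the sharp constant in the numerical range calculus. It uses operator-valued double-layer potentials and a dilation argument, and substituting it into [MN1] would leave the other steps in place.

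### What is new

We replace the functional calculus by one explicit energy on $V\times H$:
$$\|u\|^2+\|v\|_X^2+\operatorname{Re}\int_0^1(1-2x)\,u\,\overline{Pv}\,dx .$$
A single estimate for it (Lemma 3) handles all $Y$ and $B$. No density lemma, interpolation inequality, ellipticity estimate or spectral theorem is needed. The extension to arbitrary $B$ and the explicit growth bound require no extra work.

The spaces, the form and the content of Lemma 2 come from [MN1]; everything we need about them is proved here. The multiplier $1-2x$ is of the classical Rellich type, and adding such a term to the energy is a standard device in boundary stabilization [KZ]. Here we use it to prove generation. The relation between cosine functions and groups on a phase space goes back to Kisyński [Ki].

### Tools

Besides the elementary properties of $C_0$-semigroups, we use two textbook criteria.

**(LP)** Let $G$ be an operator on a Hilbert space with inner product $[\cdot,\cdot]$. Suppose that $\operatorname{Re}[Gz,z]\le\omega[z,z]$ on $D(G)$, and that $\lambda-G$ is onto for some $\lambda>\omega$. Then $G$ is densely defined and generates a $C_0$-semigroup of norm at most $e^{\omega t}$. This is the Lumer–Phillips theorem [EN, Cor. II.3.20].

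**(AS)** Let $L$ be densely defined. Suppose that for every $\varepsilon\in(0,\pi/2)$ the resolvent exists and satisfies $\|(\zeta-L)^{-1}\|\le C_\varepsilon/|\zeta|$ whenever $|\arg\zeta|\le\pi-\varepsilon$ and $|\zeta|\ge R_\varepsilon$. Then $L$ generates an analytic semigroup of angle $\pi/2$, whose orbits are smooth from $(0,\infty)$ into every $D(L^k)$. See [EN, §II.4.a], applied to $L-c$ for large $c$.

As in [ABHN, §3.14], the generator of a cosine function $C(t)$ is the operator $L$ with $\int_0^\infty e^{-\lambda t}C(t)\,dt=\lambda(\lambda^2-L)^{-1}$ for large $\lambda$. If $D(L)\subset V\subset H$ with continuous inclusions, the phase space is $V\times H$ when $(u,v)\mapsto(v,Lu)$, with domain $D(L)\times V$, generates a $C_0$-semigroup on $V\times H$.

## 2. The operator

**Lemma 2.** *For $u\in V$ and $g\in H$, relation (2) holds if and only if*
$$u\in H^1,\qquad Pg=u(1)-u(0)-u', \tag{4}$$
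*and*
$$Bu+\big(u(1)-\mu_0(g),\;u(0)-u(1)\big)\in Y^\perp. \tag{5}$$
*Consequently:*

1. *$A$ is single-valued, $D(A)\subset H^1$, and $\|Au\|_X\le C\|u\|_{H^1}$.*
2. *We have $u\in D(A)$ and $Au\in L^2$ if and only if $u$ satisfies (C) and $u''\in H$. In that case $Au=-u''$.*

*Proof.* Assume (2), and take $h=\varphi''$ with $\varphi\in C_c^\infty(0,1)$. Then $\Gamma h=0$ and $Ph=\varphi'$, so $\langle u,\varphi''\rangle=\langle Pg,\varphi'\rangle$. Hence the distribution $u'+Pg$ is constant, and $u\in H^1$. Integration over $(0,1)$ identifies the constant, which gives (4).

Now assume (4). Since $Ph$ has mean zero, integration by parts and (1) give, for every $h\in V$,
$$\langle Pg,Ph\rangle=-\langle u',Ph\rangle=\langle u,h\rangle-\big\langle\big(u(1),\,u(0)-u(1)\big),\Gamma h\big\rangle .$$
So $a(u,h)-\langle g,h\rangle_X$ is the inner product of the vector in (5) with $\Gamma h$. As $\Gamma V=Y$, relation (2) is then equivalent to (5).

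For assertion 1, note that (4) determines $Pg$. If $Y\subset\{0\}\times\mathbb C$, then $\mu_0(g)=0$ by the definition of $H$. Otherwise $Y$ contains a vector $y=(1,\alpha)$, and (5) gives
$$\mu_0(g)=\big\langle Bu+\big(u(1),\,u(0)-u(1)\big),y\big\rangle.$$
In both cases $u$ determines $g$, with the stated bound.

For assertion 2, if $g\in L^2$, then (4) says exactly that $u\in H^2$ and $g=-u''$. With this $g$, condition (5) is the last condition in (C). ∎

## 3. The energy estimate

Give $Z=V\times H$ the norm $\|(u,v)\|_Z^2=\|u\|^2+\|v\|_X^2$, and define
$$G(u,v)=(v,-Au),\qquad D(G)=D(A)\times V.$$
Let $m(x)=1-2x$, and set
$$[(u,v),(f,g)]=\langle u,f\rangle+\langle v,g\rangle_X+\tfrac12\langle mu,Pg\rangle+\tfrac12\langle mPv,f\rangle .$$
This form is Hermitian. Since $|m|\le1$,
$$\tfrac12\|z\|_Z^2\le[z,z]\le\tfrac32\|z\|_Z^2, \tag{6}$$
so it is an equivalent inner product on $Z$.

The cross term is there for the following reason. The ordinary energy $\|(u,v)\|_Z^2$ changes at the rate $-2\operatorname{Re}\langle Bu,\Gamma v\rangle$. By (1), $\Gamma v$ is made of the boundary values of $Pv$, which this energy does not control. The cross term contributes the squares of those boundary values with a negative sign.

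**Lemma 3.** *$\operatorname{Re}[Gz,z]\le\omega[z,z]$ for all $z\in D(G)$.*

*Proof.* For $f\in H^1$ put $|f|_\partial^2=|f(0)|^2+|f(1)|^2$. Integration by parts gives
$$\operatorname{Re}\langle mf',f\rangle=\tfrac12\int_0^1m\,(|f|^2)'=\|f\|^2-\tfrac12|f|_\partial^2. \tag{7}$$

Let $z=(u,v)\in D(G)$, $w=Pv$ and $d=u(1)-u(0)$. Then $u,w\in H^1$, and (1), (4) and (2) give
$$w'=v,\qquad -PAu=u'-d,\qquad \langle Au,v\rangle_X=\langle u,v\rangle+\langle Bu,\Gamma v\rangle.$$
Substituting these and then using (7), we get
$$\begin{aligned}
2\operatorname{Re}[Gz,z]
&=-2\operatorname{Re}\langle Bu,\Gamma v\rangle+\operatorname{Re}\langle mw',w\rangle+\operatorname{Re}\langle m(u'-d),u\rangle\\
&=\|u\|^2+\|w\|^2+\Big(-2\operatorname{Re}\langle Bu,\Gamma v\rangle-\tfrac12|w|_\partial^2\Big)+\Big(-\operatorname{Re}\langle dm,u\rangle-\tfrac12|u|_\partial^2\Big).
\end{aligned}$$
We have $|\Gamma v|\le\sqrt3\,|w|_\partial$ by (1), and $|d|\le\sqrt2\,|u|_\partial$. Since $rs-\frac12s^2\le\frac12r^2$, the first bracket is at most $6\|B\|^2\|u\|^2$ and the second is at most $\|u\|^2$. Therefore
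$$2\operatorname{Re}[Gz,z]\le\omega\|z\|_Z^2\le2\omega[z,z].\qquad∎$$

## 4. Proof of Theorem 1

**The group.** For $u\in D(A)$ and $(f,g)\in Z$,
$$(\lambda-G)(u,v)=(f,g)\iff v=\lambda u-f\ \text{ and }\ (\lambda^2+A)u=\lambda f+g. \tag{8}$$
So $\lambda-G$ is injective, or onto, exactly when $\lambda^2+A:D(A)\to H$ is.

Fix $\lambda>\omega$. By Lemma 3, both operators are injective. Give $V$ the equivalent inner product $\langle u,h\rangle_\lambda=\langle u,h\rangle+\lambda^2\langle u,h\rangle_X$. For $u\in V$ and $g\in H$, the Riesz representation theorem defines $Fu,\tilde g\in V$ by
$$\langle Fu,h\rangle_\lambda=\langle Bu,\Gamma h\rangle,\qquad \langle\tilde g,h\rangle_\lambda=\langle g,h\rangle_X\qquad(h\in V).$$
By (2), $u+Fu=\tilde g$ if and only if $u\in D(A)$ and $(\lambda^2+A)u=g$. Taking $g=0$ shows that $I+F$ is injective. Since $F$ has rank at most two, $I+F$ is onto. Hence $\lambda^2+A$ and $\lambda-G$ are onto, and by (LP), $G$ generates a $C_0$-semigroup.

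The reflection $J(u,v)=(u,-v)$ satisfies $JGJ=-G$, so $-G$ is a generator too. Thus $G$ generates a group $U(t)$. Using (6), we have
$$U(-t)=JU(t)J,\qquad \|U(t)\|_{Z\to Z}\le\sqrt3\,e^{\omega|t|}. \tag{9}$$
Because $G$ is a generator, $D(G^2)=D\times D(A)$ is dense in $Z$. So $D$ is dense in $V$, and $D(A)$ is dense in $H$.

**Part (a).** By the group law, $C(t)=\frac12(U(t)+U(-t))$ satisfies $2C(t)C(s)=C(t+s)+C(t-s)$. By (9), $C(t)$ is the diagonal part of the operator matrix $U(t)$. So the two diagonal entries of $U(t)$ are cosine functions, on $V$ and on $H$.

Their Laplace transforms are the diagonal entries of $(\lambda-G)^{-1}$. By (8), both equal $\lambda(\lambda^2+A)^{-1}$, acting on $V$ and on $H$ respectively. Hence their generators are $-A|_D$ and $-A$, and the phase space of the latter is $V\times H$.

By (9), on either space,
$$\|\lambda(\lambda^2+A)^{-1}\|\le\frac{\sqrt3}{\operatorname{Re}\lambda-\omega}\qquad(\operatorname{Re}\lambda>\omega).$$
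If $|\arg\zeta|\le\pi-\varepsilon$, then $\lambda=\sqrt\zeta$ satisfies $\operatorname{Re}\lambda\ge|\lambda|\sin(\varepsilon/2)$. So $\|(\zeta+A)^{-1}\|\le C_\varepsilon/|\zeta|$ for large $|\zeta|$, and (AS) applies on both spaces. By uniqueness of Laplace transforms, the families on $V$ are the restrictions of those on $H$.

**Part (b).** By Lemma 2, $D(A)\subset H^1$, and $Af=-f''$ for $f\in D(A^2)$. Induction gives $D(A^k)\subset H^{2k-1}$, and this inclusion is continuous by the closed graph theorem. By (AS), $u(t)=T(t)u_0$ is therefore smooth on $(0,\infty)\times[0,1]$ and solves $u_t=u_{xx}$. For $t>0$, each $\partial_x^{2k}u(t)=(-A)^ku(t)$ lies in $D(A^2)$, and so satisfies (C).

Conversely, let $u$ be a solution in the stated class. By (C) it takes values in the closed subspace $H$ of $X$, so $u_{xx}=u_t\in H$. Lemma 2 gives $u_t=-Au$. Hence $u(t)=T(t-s)u(s)$ for $0<s<t$, and letting $s\to0$ gives uniqueness.

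Under the sign condition, (1) and (2) give
$$\frac{d}{dt}\|u\|_X^2=-2\operatorname{Re}a(u,u)\le-2\|u\|^2\le-\|u\|_X^2,$$
which proves the decay estimate.

**Part (c).** The pair $(u_0,u_1)$ lies in $D(G^2)$. Its orbit $U(t)(u_0,u_1)=(u(t),u_t(t))$ is therefore $C^2$ in $Z$ and continuous in $D(G^2)$. In particular $u(t)\in D$. So (C) holds and $u_{tt}=-Au=u_{xx}$.

By Lemma 2, the graph norm on $D(G^2)$ is bounded by a multiple of the $H^2\times H^1$ norm. The reverse bound follows from the closed graph theorem. Together with (9), this gives the continuity and the estimate in (c).

Conversely, a solution in the stated class takes values in the closed subspace $V$ of $L^2$. So do $u_t$ and $u_{tt}=u_{xx}$. By Lemma 2, $z=(u,u_t)$ solves $z_t=Gz$, and hence $z(t)=U(t)(u_0,u_1)$. ∎

## 5. Complements

The proof of Theorem 1 is complete. We add an example, a remark, and a short proof of the Weyl law of [MN1].

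**The numerical range estimate can fail.** Take $Y=\mathbb C^2$ and $Bu=\big(0,\,i\int_0^1x^{-1/4}u\,dx\big)$. For $n\ge2$ let $u_n=n(\mathbf 1_{(0,1/n)}-\mathbf 1_{(1-1/n,1)})$. Then $\Gamma u_n=(0,1-1/n)$ and $\|u_n\|^2=2n$. Since $Pu_n$ has the least norm among all primitives of $u_n$,
$$\|u_n\|_X^2\le\Big\|\int_0^{\,\cdot}u_n-1\Big\|^2\le\frac2n.$$
So $\|u_n\|\,\|u_n\|_X\le2$, while $\operatorname{Im}a(u_n,u_n)\sim\frac43n^{1/4}$. Thus (3) fails, although Theorem 1 applies.

**The sign condition.** The decay hypothesis in (b) includes that of [MN1, Theorem 3.8], namely that $K$ is positive definite. Corollary 3.5 of [MN1] also asserts contractivity whenever the eigenvalues of $K$ have positive real part. That condition should be placed on the Hermitian part of $K$. Indeed, for $Y=\mathbb C^2$ and $K=\begin{pmatrix}1&-5\\0&1\end{pmatrix}$ we have $a(1,1)=-\frac14$. Since $D(A)$ is dense in $V$, the operator $A$ is not accretive, and the semigroup is not contractive.

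**Corollary 4 (Weyl's law).** *Let $B=K\Gamma$ with $K$ Hermitian. Then $A$ is self-adjoint and bounded below, with compact resolvent. Its eigenvalues $\nu_1\le\nu_2\le\cdots$ satisfy*
$$\pi^2(k-2)^2\le\nu_k\le\pi^2(k+2)^2\qquad(k\ge3).$$
*In particular, $\nu_k/(\pi^2k^2)\to1$.*

*Proof.* The operator $A$ is symmetric by (2), and $\lambda^2+A$ is invertible for every $\lambda>\omega$. So it is self-adjoint and bounded below. Its resolvent is compact because $D(A)\subset H^1$.

The form $a$ is continuous on $V$, and $D(A)$ is dense in $V$. The min–max principle therefore gives
$$\nu_k=\inf_{\substack{W\subset V\\ \dim W=k}}\ \max_{0\ne u\in W}\frac{a(u,u)}{\|u\|_X^2}.$$
Let $\sigma_k$ be the same quantity with $V$ replaced by $\ker\Gamma$. There the quotient is $\|u\|^2/\|Pu\|^2$, so $\sigma_k$ does not depend on $Y$ or $K$. Since $\ker\Gamma$ has codimension $\dim Y$ in $V$,
$$\nu_k\le\sigma_k\le\nu_{k+\dim Y}. \tag{10}$$

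For $Y=\{0\}\times\mathbb C$ and $K=0$, the functions $e_n=e^{2\pi inx}$, $n\ne0$, form an orthonormal basis of $V$, and $Pe_n=e_n/(2\pi in)$. In this case $\nu_k=(2\pi\lceil k/2\rceil)^2$, so (10) gives $\pi^2k^2\le\sigma_k\le\pi^2(k+2)^2$. For general $Y$ and $K$, (10) gives $\sigma_{k-2}\le\nu_k\le\sigma_k$. ∎

The finer eigenvalue expansions and the dynamic moment conditions in Sections 4 and 5 of [MN1] are separate results and are not treated here.

## References

[ABHN] W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, Birkhäuser, 2001.

[BM] A. Bobrowski, D. Mugnolo, On moments-preserving cosine families and semigroups in $C[0,1]$, *J. Evol. Equ.* 13 (2013); arXiv:1212.4416.

[Cr] M. Crouzeix, Operators with numerical range in a parabola, *Arch. Math.* 82 (2004), 517–527.

[EK] K.-J. Engel, M. Kramar Fijavž, Waves and diffusion on metric graphs with general vertex conditions, arXiv:1712.03030.

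[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[Ki] J. Kisyński, On cosine operator functions and one-parameter groups of operators, *Studia Math.* 44 (1972), 93–105.

[KZ] V. Komornik, E. Zuazua, A direct method for the boundary stabilization of the wave equation, *J. Math. Pures Appl.* 69 (1990), 33–54.

[LS] E. Lorist, F. L. Schwenninger, A solution to Crouzeix's conjecture, arXiv:2608.03841.

[MN1] D. Mugnolo, S. Nicaise, Well-posedness and spectral properties of heat and wave equations with non-local conditions, *J. Differential Equations* 256 (2014); arXiv:1112.0415. Statement numbers refer to the arXiv version.

[MN2] D. Mugnolo, S. Nicaise, Diffusion processes on an interval under linear moment conditions, arXiv:1301.1522.
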